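\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\IN{\mathbb{N}}
\newcommand\IZ{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Inverses of frequently hypercyclic bilateral shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textsc{Abstract}. We show that an invertible bilateral weighted shift can be frequently hypercyclic without its inverse being so. Among the symmetric Banach sequence spaces other than $c_0(\IZ)$, this happens exactly on those that contain a copy of $c_0$. For upper frequent hypercyclicity it happens exactly on the spaces of weak type, such as the separable part of $\ell^{p,\infty}$. We also give a very simple shift that is hereditarily frequently hypercyclic and whose inverse is not frequently hypercyclic, which answers a question of Bayart, Grivaux, Matheron and Menet.
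\end{quote}

\section{Introduction}

Bayart and Grivaux \cite[Question 4.3]{BaGr06} asked whether frequent hypercyclicity passes from an invertible operator to its inverse. Grosse-Erdmann \cite{Gro19} asked the same for upper frequent hypercyclicity, and he singled out bilateral weighted shifts as the natural place to look for counter-examples. We study the problem for these operators.

\begin{question}\label{q-main}
Let $X$ be a Banach sequence space over $\IZ$, and let $B_w$ be an invertible (upper) frequently hypercyclic weighted shift on $X$. Does $B_w^{-1}$ have the same property? How does the answer depend on $X$?
\end{question}

For general operators both problems were solved in the negative by Menet: on $\ell^p$ for upper frequent hypercyclicity \cite{Men20}, and on $\ell^1$ for frequent hypercyclicity \cite{Men22}. His examples are operators of C-type and generalisations of them. For shifts, the published results that we know of all point the other way. Bayart and Ruzsa \cite{BaRu15} proved that upper frequently hypercyclic shifts on $\ell^p(\IZ)$ satisfy the Frequent Hypercyclicity Criterion, and then so do their inverses. Charpentier, Grosse-Erdmann and Menet \cite{CGM21} showed, for unilateral shifts, that the theorem of Bayart and Ruzsa only requires an unconditional basis and the absence of a copy of $c_0$. On $c_0(\IZ)$ itself, upper frequent hypercyclicity of a shift passes to the inverse by the main theorem of \cite{Gro19}.

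We prove that weighted shifts nevertheless provide counter-examples to both problems. Moreover, we determine where they do so within the class of symmetric sequence spaces, which includes the separable Orlicz, Lorentz and Marcinkiewicz spaces.

\begin{theorem}\label{t-fhc}
Let $X\neq c_0(\IZ)$ be a symmetric Banach sequence space over $\IZ$. Then the following assertions are equivalent.
\begin{itemize}
\item[\rm (a)] There is an invertible frequently hypercyclic weighted shift on $X$ whose inverse is not frequently hypercyclic.
\item[\rm (b)] $X$ contains a subspace isomorphic to $c_0$.
\end{itemize}
\end{theorem}

Thus, on these spaces, the Bayart--Ruzsa phenomenon is the only possible reason for a positive answer. We make no claim about frequent hypercyclicity on $c_0(\IZ)$.

For upper frequent hypercyclicity the dividing line lies elsewhere. Let $\varphi(n)=\|e_1+\dots+e_n\|$ be the fundamental function of $X$. We say that $X$ is \textit{of weak type} if $X\neq c_0(\IZ)$ and
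\[
\sup_{N\geq 1}\Big\|\sum_{n=1}^N\frac{e_n}{\varphi(n)}\Big\|<\infty .
\]
Equivalently, $\varphi$ is unbounded and the norm is equivalent to $\sup_n\varphi(n)x_n^*$, where $(x_n^*)_{n\geq1}$ is the non-increasing rearrangement of $(|x_n|)$.

\begin{theorem}\label{t-ufhc}
Let $X$ be a symmetric Banach sequence space over $\IZ$. Then the following assertions are equivalent.
\begin{itemize}
\item[\rm (a)] There is an invertible upper frequently hypercyclic weighted shift on $X$ whose inverse is not upper frequently hypercyclic.
\item[\rm (b)] $X$ is of weak type.
\end{itemize}
\end{theorem}

In both theorems the counter-examples are topologically mixing and have positive weights. They exploit the following asymmetry. We use vectors that are essentially supported on the positive integers. At each time, the forward orbit of such a vector has moved only finitely many entries to the negative half-axis. A frequently hypercyclic vector for the inverse, in contrast, must store its entire future there from the outset.

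If the space need not be symmetric, this idea gives a very short solution of the problem of Bayart and Grivaux. Write $H_N=1+\frac12+\dots+\frac1N$, and let $X_{\log}$ consist of the sequences $x=(x_n)_{n\in\IZ}$ with
\[
\sum_{n\geq0}2^{-n}|x_n|<\infty\quad\text{and}\quad \lim_{N\to\infty}\frac1{H_N}\sum_{n=1}^N\frac{|x_{-n}|}{n}=0 .
\]

\begin{theorem}\label{t-log}
The unweighted backward shift $B$ is an invertible, hereditarily frequently hypercyclic operator on $X_{\log}$. For every $x\in X_{\log}$ the set $\{n\geq1:|(B^{-n}x)_0|>1\}$ has logarithmic density zero. In particular, $B^{-1}$ is not frequently hypercyclic.
\end{theorem}

This answers Question 9.19 of Bayart, Grivaux, Matheron and Menet \cite{BGMM}, who ask for an invertible hereditarily frequently hypercyclic operator whose inverse is not frequently hypercyclic. They also ask for a non-chaotic hereditarily frequently hypercyclic operator, and $X_{\log}$ contains no non-zero periodic sequence. Finally, Bayart and Ruzsa \cite{BaRu15} showed that the inverse of a frequently hypercyclic operator is always upper frequently hypercyclic. By Theorem \ref{t-log}, upper density cannot be replaced by upper logarithmic density in their result.

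Section \ref{s-not} collects notation. In Section \ref{s-solid} we construct vectors with prescribed return times and prove Theorem \ref{t-log}. Section \ref{s-pos} contains the positive results on symmetric spaces. The counter-examples for Theorems \ref{t-ufhc} and \ref{t-fhc} are built in Sections \ref{s-ufhc} and \ref{s-fhc}, respectively. In Section \ref{s-ex} we apply the results to some classical spaces.

\section{Terminology and notation}\label{s-not}

Scalars are real or complex, and $\IN=\{1,2,\dots\}$. We write $|F|$ for the cardinality of a set $F$, $\one_F$ for its indicator sequence, and $\nu(k)$ for the exponent of $2$ in $k\in\IN$. Intervals used as index sets consist of integers.

An operator $T$ on a Banach space $X$ is \textit{(upper) frequently hypercyclic} if, for some $x\in X$, the set $\{n\geq 0:T^nx\in U\}$ has positive lower (respectively, upper) density whenever $U\neq\varnothing$ is open. It is \textit{hereditarily frequently hypercyclic} \cite{BGMM} if, given non-empty open sets $V_p$ and sets $C_p\subset\IN$ of positive lower density, $p\geq1$, there is some $x\in X$ such that each set $\{n\in C_p:T^nx\in V_p\}$ has positive lower density. Background can be found in \cite{BaMa09} and \cite{GrPe11}.

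A Banach sequence space $X$ over $\IZ$ is called \textit{solid} if the unit sequences $e_n$ form a $1$-unconditional basis. We then extend the norm to all scalar sequences $z$ by
\[
\|z\|=\sup\{\|z\one_F\|:F\subset\IZ\text{ finite}\}\in[0,\infty].
\]
The extension is monotone in $|z|$, countably subadditive, and lower semicontinuous under pointwise convergence. As in \cite{Gro19} we put $\widehat X=\{z:\|z\|<\infty\}$. A sequence $z\in\widehat X$ belongs to $X$ if and only if $\|z\one_{\{|n|>N\}}\|\to0$. By a theorem of James, $\widehat X=X$ if and only if $X$ contains no copy of $c_0$; see \cite[Theorem 3.3.2]{AlKa06}. Sequences indexed by a subset of $\IZ$ are extended by zero.

A solid space is \textit{symmetric} if its norm is invariant under permutations of $\IZ$ and $\|e_0\|=1$. Any sequence space in which $(e_n)$ is a symmetric basis has such an equivalent norm. For a symmetric space we have $\|z\|_\infty\leq\|z\|\leq\|z\|_1$, the function $\varphi$ is non-decreasing, and $\varphi(kn)\leq k\varphi(n)$. If $X\neq c_0(\IZ)$ then $\varphi$ is unbounded, so that
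\begin{equation}\label{eq-c0}
\widehat X\subset c_0(\IZ).
\end{equation}

The weighted shift $B_w$ is given by $(B_wx)_n=w_{n+1}x_{n+1}$, and $B$ is the shift with all weights equal to $1$. Note that $B^m\one_A=\one_{A-m}$. On a symmetric space $X$, $B_w$ is an invertible operator if and only if $w$ is bounded and bounded away from zero. Call a positive sequence $v=(v_n)_{n\in\IZ}$ \textit{admissible} if $v_{n+1}/v_n$ is bounded and bounded away from zero, and put
\[
X(v)=\{x:(x_nv_n)\in X\},\qquad \|x\|_v=\|(x_nv_n)\|.
\]
This is a solid space. If $|w_n|=v_{n-1}/v_n$ for all $n$, then $B_w$ on $X$ is conjugate to $B$ on $X(v)$ by a diagonal map; see \cite[Section 4.1]{GrPe11}. It therefore suffices to study $B$ on the spaces $X(v)$ with $v$ admissible.

\section{Bilateral shifts on solid spaces}\label{s-solid}

Let $Y$ be a solid space on which $B$ is an invertible operator. For an infinite set $A\subset\IN$ and a finitely supported sequence $y$ we put
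\[
\sigma(A)=\limsup_{m\to\infty,\ m\in A}\|\one_{(A-m)\setminus\{0\}}\|,\qquad \kappa(y)=\sum_j|y_j|\,\|B^{-j}\|.
\]
The following is an asymptotic variant of the construction in \cite{BaRu15}, \cite{BoGr18} and \cite[Section 6]{Gro19}.

\begin{proposition}\label{p-constr}
Let $A_p\subset\IN$, $p\geq1$, be infinite sets such that
\begin{itemize}
\item[\rm (i)] $\one_{A_p}\in Y$ and $\sigma(A_p)<\infty$ for all $p$;
\item[\rm (ii)] if $p\neq q$ then $\|\one_{A_p-m}\|\to0$ as $m\to\infty$, $m\in A_q$.
\end{itemize}
Then, for any finitely supported sequences $y^{(p)}$, $p\geq 1$, there is some $x\in Y$ with
\[
\limsup_{m\to\infty,\ m\in A_q}\|B^mx-y^{(q)}\|\leq\kappa(y^{(q)})\,\sigma(A_q),\quad q\geq1.
\]
\end{proposition}

\begin{proof}
Let $A_p'=A_p\cap[N_p,\infty)$ and $x^{(p)}=\sum_jy_j^{(p)}B^{-j}\one_{A_p'}$, so that
\[
\|B^mx^{(p)}\|\leq\kappa(y^{(p)})\|\one_{A_p'-m}\|.
\]
We can choose $N_p$ so large that $\|B^mx^{(p)}\|\leq2^{-p}$ for all $m\in\{0\}\cup A_1\cup\dots\cup A_{p-1}$. Indeed, by (ii) this holds for all $m$ outside a finite set that does not depend on $N_p$. For the remaining $m$ we use that $\one_{A_p'}\to0$ in $Y$ as $N_p\to\infty$.

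Put $x=\sum_px^{(p)}$ and fix $q$. By (ii) and dominated convergence, $\sum_{p\neq q}\|B^mx^{(p)}\|\to0$ as $m\to\infty$, $m\in A_q$. It remains to note that, for $m\in A_q'$,
\[
B^mx^{(q)}-y^{(q)}=\sum_jy^{(q)}_jB^{-j}\one_{(A_q'-m)\setminus\{0\}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c-constr}
Suppose in addition that $\sigma(A_p)\to0$. If all the $A_p$ have positive lower (upper) density, then $B$ is (upper) frequently hypercyclic on $Y$.
\end{corollary}

\begin{proof}
Take a dense sequence $(y^{(p)})$ of finitely supported sequences, and pass to a subsequence of $(A_p)$ so that $\kappa(y^{(p)})\sigma(A_p)<1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-log}]
With the norm
\[
\|x\|=\sum_{n\geq0}2^{-n}|x_n|+\sup_{N\geq1}\frac1{H_N}\sum_{n=1}^N\frac{|x_{-n}|}{n},
\]
$X_{\log}$ is a solid space, and one checks directly that $\|B\|\leq2$ and $\|B^{-1}\|\leq4$. Since $(B^{-n}x)_0=x_{-n}$, the assertion on logarithmic density is immediate from the definition of $X_{\log}$. A set of logarithmic density zero has lower density zero. Hence $B^{-1}$ is not frequently hypercyclic.

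Turning to $B$, we have $\one_A\in X_{\log}$ for every $A\subset\IN$. If $A$ is infinite and its elements are at mutual distance at least $g\in\IN$, then
\begin{equation}\label{eq-log1}
\sigma(A)\leq 2^{1-g}+\frac1g\leq\frac2g.
\end{equation}
If $\dist(m,A)\geq\rho$, where $1\leq\rho\leq m$, then
\begin{equation}\label{eq-log2}
\|\one_{A-m}\|\leq2^{1-\rho}+\frac{H_m-H_{\rho-1}}{H_\rho}.
\end{equation}
The right-hand side tends to $0$ if $m\to\infty$ and $\log\rho/\log m\to1$.

Frequent hypercyclicity now follows at once. Let $A_p$ be the set of multiples of $p$ in $\bigcup_{\nu(k)=p}[4^k,2\cdot4^k)$. It has positive lower density, and $\dist(m,A_p)\geq m/2$ for $m\in A_q$, $q\neq p$. So Corollary \ref{c-constr} applies.

For the hereditary property we adapt the thinning argument of \cite[Lemma 2.2]{MMP22}, see also \cite[Lemma 2.2]{BGMM}. Let $V_p$ be non-empty open sets, and let $C_p$ have lower density $\delta_p>0$. Choose $s_p\in\IN$ inductively so that
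\[
12\sum_{q>p}2^{-s_q}\leq2^{-s_p-2}\delta_p,\quad p\geq1.
\]
For $k\geq1$ let $r_k=\lfloor\sqrt k\rfloor$, and cut $[2^k,2^{k+1})$ into $2^{r_k}$ intervals of length $\ell_k=2^{k-r_k}$. If $r_k\geq s_p$, let $D_{p,k}$ be the union of the $2^{r_k-s_p}$ intervals that contain the most points of $C_p$. Otherwise let $D_{p,k}=\varnothing$. Put
\[
D_p=\bigcup_kD_{p,k},\qquad D_p^+=\bigcup_k\big(D_{p,k}+[-\ell_k,\ell_k]\big).
\]
Then $C_p\cap D_p$ has lower density at least $2^{-s_p-1}\delta_p$. Also, for every $N$,
\[
|D_p^+\cap[1,N]|\leq\sum_{2^{k-1}\leq N}3\cdot2^{k-s_p}\leq12\cdot2^{-s_p}N.
\]
Hence $E_p=(C_p\cap D_p)\setminus\bigcup_{q>p}D_q^+$ has positive lower density.

Let $m\in E_q$ and $n\in E_p$ with $p\neq q$. Then $|m-n|>\ell_k$ for some $k$ such that $[2^k,2^{k+1})$ contains $m$ or $n$. Either $|m-n|\geq m/2$, or $|k-\log_2m|\leq2$. Thus $\dist(m,E_p)\geq m^{1-o(1)}$ as $m\to\infty$ in $E_q$.

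Finally, choose a finitely supported $y^{(p)}\in V_p$, and let $A_p$ consist of every $g_p$-th element of $E_p$. Here $g_p$ is so large that the closed ball of radius $2\kappa(y^{(p)})/g_p$ around $y^{(p)}$ lies in a slightly larger ball contained in $V_p$. By \eqref{eq-log1}, \eqref{eq-log2} and Proposition \ref{p-constr} there is a vector $x$ such that, for each $p$, $B^mx\in V_p$ for all but finitely many $m\in A_p$. The set $A_p\subset C_p$ has positive lower density, which completes the proof.
\end{proof}

\section{From a shift to its inverse}\label{s-pos}

From now on $X$ is a symmetric space and $v$ is admissible. We start with two necessary conditions that are invariant under the reflection $v_n\mapsto v_{-n}$. The second one is the bilateral form of an observation in \cite[Section 2]{CGM21}, and its proof is the difference set argument of \cite{BaRu15}.

\begin{lemma}\label{l-nec}
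Let $B$ be upper frequently hypercyclic on $X(v)$.
\begin{itemize}
\item[\rm (a)] For every $\varepsilon>0$ there is some $\delta>0$ such that every finite interval $I\subset\IZ$ contains a set $F$ with $|F|\geq\delta|I|$ and
\begin{equation}\label{eq-self}
\|\one_{(F-m)\setminus\{0\}}\|_v\leq\varepsilon\quad\text{for all }m\in F.
\end{equation}
\item[\rm (b)] $v\in\widehat X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be an upper frequently hypercyclic vector, and let $0<\varepsilon\leq v_0$. The set $A=\{m\geq1:\|B^mx-e_0\|_v<\varepsilon/2\}$ has upper density $d>0$, and $|x_n|\geq1/2$ for $n\in A$. For $m\in A$ we therefore have $\one_{(A-m)\setminus\{0\}}\leq2|B^mx-e_0|$ pointwise, so that $A$ satisfies \eqref{eq-self}. For every $N$, some interval of length $N$ contains at least $dN$ points of $A$. Since \eqref{eq-self} passes to subsets and translates, (a) follows.

For (b), choose $N_k\to\infty$ such that the sequences
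\[
\frac1{N_k}\sum_{m\in A\cap[1,N_k]}\one_{A-m}
\]
converge pointwise to a sequence $r$ with $r(0)=d$. Then $r$ is even and $\|r\|_v\leq v_0+\varepsilon$.

Suppose that $j_1,\dots,j_s\in\IZ$ satisfy $r(j_a-j_b)\leq d^2/2$ whenever $a\neq b$. Apply the Cauchy--Schwarz inequality to $\sum_a\one_{A-j_a}$ on $[1,N_k]$ and let $k\to\infty$. This gives $(sd)^2\leq sd+s^2d^2/2$, that is, $s\leq2/d$. Take such a family with $s$ maximal. Then for every $j\in\IZ$ there is some $a$ with $r(j-j_a)>d^2/2$. Hence $\one_\IZ$ is dominated by a multiple of a finite sum of translates of $r$. As $v$ is admissible, we obtain $\|v\|=\|\one_\IZ\|_v<\infty$.
\end{proof}

In the other direction we have the following sufficient condition.

\begin{lemma}\label{l-blocks}
Let $v\in c_0(\IZ)$. Suppose that for every $\varepsilon>0$ there is some $\delta>0$ with the following property: for every $\eta>0$ there are arbitrarily large $N$ and sets $F\subset(N,2N]$ that satisfy \eqref{eq-self}, $|F|\geq\delta N$ and $\|\one_F\|_v\leq\eta$. Then $B$ is upper frequently hypercyclic on $X(v)$.
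\end{lemma}

\begin{proof}
Let $\delta_p$ correspond to $\varepsilon=1/p$, and let $p(i)=\nu(i)+1$. Starting with $N_0=0$, choose inductively $N_i>2N_{i-1}$ and $F_i\subset(N_i,2N_i]$ such that $|F_i|\geq\delta_{p(i)}N_i$, the set $F_i$ satisfies \eqref{eq-self} with $\varepsilon=1/p(i)$, and
\begin{align*}
\|\one_{F_i-m}\|_v&\leq2^{-i}\quad\text{for }0\leq m\leq2N_{i-1},\\
\|\one_{[1,2N_{i-1}]-m}\|_v&\leq2^{-i}\quad\text{for }m>N_i.
\end{align*}
The first inequality holds if $\eta$ is small, by continuity of $B$. The second holds if $N_i$ is large, because $v\in c_0(\IZ)$.

The sets $A_p=\bigcup_{p(i)=p}F_i$ have positive upper density, and $\one_{A_p}\in X(v)$. For $m\in F_i$, the indicator of $\bigcup_{l\neq i}F_l-m$ has norm at most $2^{1-i}$. This gives condition (ii) of Proposition \ref{p-constr} and $\sigma(A_p)\leq1/p$. We conclude by Corollary \ref{c-constr}.
\end{proof}

\begin{theorem}\label{t-pos}
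Let $B$ be upper frequently hypercyclic on $X(v)$.
\begin{itemize}
\item[\rm (a)] If $\widehat X=X$, then $B$ and $B^{-1}$ are frequently hypercyclic.
\item[\rm (b)] If $(1/\varphi(n))_{n\geq1}\notin\widehat X$, then $B^{-1}$ is upper frequently hypercyclic.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{l-nec} we have $v\in X$. Hence $\sum_{n\in\IZ}B^ny$ converges unconditionally in $X(v)$ for every finitely supported $y$. The Frequent Hypercyclicity Criterion \cite[Theorem 9.9]{GrPe11} then applies to both operators.

(b) Put $\check v_n=v_{-n}$. The operator $B^{-1}$ on $X(v)$ is conjugate, by reflection, to $B$ on $X(\check v)$. The conclusions of Lemma \ref{l-nec} hold for $\check v$ as well, as one sees by replacing $F$ with $-F$. The hypothesis excludes $X=c_0(\IZ)$, so $\check v\in c_0(\IZ)$ by \eqref{eq-c0}. Its non-increasing rearrangement $v^*$ lies in $\widehat X$ and cannot dominate a positive multiple of $1/\varphi$. Therefore
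\[
\liminf_{k\to\infty}v_k^*\varphi(k)=0.
\]

We verify the hypothesis of Lemma \ref{l-blocks} for $\check v$. Given $\varepsilon$, take $\delta$ from Lemma \ref{l-nec}(a) and an integer $K\geq2/\delta$. Given $\eta$, take an arbitrarily large $k$ with $Kv_k^*\varphi(k)\leq\eta$, and put $N=Kk$. There is a subset of $(N,2N]$ with at least $\delta N\geq2k$ elements that satisfies \eqref{eq-self} for $\check v$. Remove from it the positions of the $k$ largest entries of $\check v$. The remaining set $F$ has at least $\delta N/2$ elements, and
\[
\|\one_F\|_{\check v}\leq v_k^*\varphi(N)\leq Kv_k^*\varphi(k)\leq\eta.\qedhere
\]
\end{proof}

\section{Counter-examples for upper frequent hypercyclicity}\label{s-ufhc}

The weights in this section and the next have deep dips around the multiples of high powers of $2$. Dips of this kind were used on $c_0$ to separate reiterative from upper frequent hypercyclicity; see \cite{BMPP16} and \cite[Theorem 7.1]{BoGr18}. For $n\geq1$ let
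\[
h(n)=\max_{k\geq1}\big(\nu(k)-|n-k|\big).
\]
Then $h(n)\geq\nu(n)\geq0$ and $|h(n+1)-h(n)|\leq1$. The next lemma says that $h$ is rarely large. We put $\tau_K=\sum_{l\geq K}(2l+1)2^{-l}$, which tends to $0$ as $K\to\infty$.

\begin{lemma}\label{l-h}
For all $K,N\in\IN$ and all odd $P\in\IN$,
\[
|\{1\leq j\leq N:h(jP)\geq K\}|\leq\tau_KN+3\log_2^2(2NP).
\]
\end{lemma}

\begin{proof}
If $h(n)\geq K$, then there is some $l\geq K$ such that $n$ is within distance $l$ of a positive multiple of $2^l$. In particular $n\geq2^l-l\geq2^{l-1}$. So only the values $l\leq\log_2(2NP)$ matter. Since $P$ is odd, each of them accounts for at most $(2l+1)(N2^{-l}+1)$ values of $j$. Now sum over $l$.
\end{proof}

Let $X\neq c_0(\IZ)$, and let $a=(a_n)_{n\geq1}\in\widehat X$ be positive with $\frac12\leq a_{n+1}/a_n\leq2$. We define
\begin{equation}\label{eq-v}
v_n=2^{-n}\quad(n\geq0),\qquad v_{-n}=2^{-h(n)}a_n\quad(n\geq1).
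\end{equation}
Then $v$ is admissible, and $v\in c_0(\IZ)$ by \eqref{eq-c0}. Thus $B^{n}y\to0$ as $|n|\to\infty$ for every finitely supported $y$, so that $B$ is mixing on $X(v)$. Moreover, $\one_A\in X(v)$ for every $A\subset\IN$. Since $h\geq p$ on $2^p\IN$, we have
\begin{equation}\label{eq-own}
\|\one_{(A-m)\setminus\{0\}}\|_v\leq2^{-p}(\|a\|+2)\quad\text{whenever }m\in A\subset2^p\IN.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-ufhc}]
Suppose first that $X$ is not of weak type. If $X=c_0(\IZ)$, then (a) fails by \cite[Theorem 3]{Gro19}, which states that the inverse of an invertible upper frequently hypercyclic weighted shift on $c_0(\IZ)$ is upper frequently hypercyclic. Otherwise (a) fails by Theorem \ref{t-pos}(b).

Now let $X$ be of weak type, and define $v$ by \eqref{eq-v} with $a_n=1/\varphi(n)$. If $N$ is a multiple of $2^p$, then $F=(N,2N]\cap2^p\IN$ has $2^{-p}N$ elements and $\|\one_F\|_v\leq2^{-N}$. By \eqref{eq-own} and Lemma \ref{l-blocks}, $B$ is upper frequently hypercyclic on $X(v)$.

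Suppose that $x$ is an upper frequently hypercyclic vector for $B^{-1}$. Then $A=\{n\geq1:|x_{-n}|>1\}$ has upper density $\delta>0$. Choose $K$ with $\tau_K<\delta/2$. By Lemma \ref{l-h}, the set $A'=\{n\in A:h(n)<K\}$ has upper density greater than $\delta/2$. For every $N_0$ there is thus some $N$ such that $F=A'\cap(N_0,N]$ has at least $\delta N/2$ elements. Consequently,
\[
\|x\one_{-F}\|_v\geq2^{-K}\frac{\varphi(|F|)}{\varphi(N)}\geq\frac{2^{-K}}{\lceil2/\delta\rceil}.
\]
The right-hand side does not depend on $N_0$, which contradicts $x\in X(v)$.
\end{proof}

\section{Counter-examples for frequent hypercyclicity}\label{s-fhc}

If $X$ contains no copy of $c_0$, then assertion (a) of Theorem \ref{t-fhc} fails by Theorem \ref{t-pos}(a). It remains to prove the following.

\begin{theorem}\label{t-counter}
Let $X\neq c_0(\IZ)$ be symmetric with $\widehat X\neq X$. Then there is an admissible sequence $v$ such that $B$ is mixing and frequently hypercyclic on $X(v)$, while $B^{-1}$ is not frequently hypercyclic.
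\end{theorem}

We will lay out pieces of a sequence in $\widehat X\setminus X$ along the multiples of distinct primes. Each piece imposes a congruence condition on the return times of an orbit. An orbit of $B$ can deal with these conditions one after the other. An orbit of $B^{-1}$ has to satisfy many of them at the same time, and this destroys lower density.

The following lemma lets us estimate norms from below by averages.

\begin{lemma}\label{l-pi}
Let $b=(b_1,\dots,b_L)$ be positive and non-increasing with $\|b\|\geq1$. Then there is a probability vector $\pi=(\pi_1,\dots,\pi_L)$ with the following properties.
\begin{itemize}
\item[\rm (a)] $\sum_{j\in E}\pi_j\leq\|b\one_E\|$ for all $E\subset[1,L]$.
\item[\rm (b)] Let $z_1,\dots,z_L$ and $\alpha$ be real and $C\geq0$. If $z_1+\dots+z_k\leq\alpha k+C$ for all $k\leq L$, then $\sum_j\pi_jz_j\leq\alpha+Cb_1$. If $z_1+\dots+z_k\geq\alpha k-C$ for all $k\leq L$, then $\sum_j\pi_jz_j\geq\alpha-Cb_1$.
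\end{itemize}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem and solidity there are $f_1,\dots,f_L\geq0$ such that $\sum_jf_j|y_j|\leq\|y\|$ for all $y$, with equality for $y=b$. By symmetry and the rearrangement inequality, both properties persist when $(f_j)$ is rearranged in non-increasing order. Put $\pi_j=f_jb_j/\|b\|$. Then (a) holds, and $\pi$ is non-increasing. Since $f_1\leq1$, we have $\pi_1\leq b_1$. With $\pi_{L+1}=0$,
\[
\sum_j\pi_jz_j=\sum_k(\pi_k-\pi_{k+1})(z_1+\dots+z_k).
\]
As $\sum_kk(\pi_k-\pi_{k+1})=1$ and $\sum_k(\pi_k-\pi_{k+1})=\pi_1$, this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-counter}]
\textit{The weight.} Take $u\in\widehat X\setminus X$, scaled so that $\|u\one_{\{|n|>N\}}\|>1$ for all $N$. By \eqref{eq-c0}, $u$ tends to zero. We can therefore find, outside any given finite set, finitely many non-zero entries of $u$ that are as small as we please and together have norm at least $1$. Their moduli, arranged in non-increasing order, will be called a \textit{block}.

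Let $P_i$ be the $i$-th odd prime and $R_i=P_1P_2\cdots P_{2i}$. Put $\Lambda_0=N_0=\beta_0=1$. For $i\geq1$ we choose, in this order,
\begin{itemize}
\item a prime $Q_i>P_i$ with $Q_i\geq i\Lambda_{i-1}$;
\item an integer $N_i\geq\max(4N_{i-1},\,iP_iQ_i)$;
\item a block $b^{(i)}=(b^{(i)}_1,\dots,b^{(i)}_{L_i})$, made of entries of $u$ not used before, whose largest entry $\beta_i=b_1^{(i)}$ satisfies
\begin{equation}\label{eq-beta}
\beta_i\leq\beta_{i-1},\qquad N_i\beta_i\leq\frac1i,\qquad R_i\beta_i\leq\frac1i.
\end{equation}
\end{itemize}
We then put $\Lambda_i=\Lambda_{i-1}+P_iL_i$. For $n\in\IZ$ let
\[
c_n=\max\{b_j^{(i)}: i\geq1,\ 1\leq j\leq L_i,\ jP_i=n\},
\]
with $\max\varnothing=0$. The non-zero entries of $c$ are moduli of entries of $u$ at distinct positions, so $\|c\|\leq\|u\|$. The sequence
\[
a_n=\sum_{t\in\IZ}2^{-|t|}c_{n+t},\quad n\geq1,
\]
is positive and satisfies $a_n\geq c_n$, $\frac12\leq a_{n+1}/a_n\leq2$ and $\|a\|\leq3\|u\|$. We define $v$ by \eqref{eq-v}. As noted there, $B$ is mixing on $X(v)$.

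\medskip
\textit{$B$ is frequently hypercyclic.} Let $W_i=[2N_i,N_{i+1})$, and let $\Gamma_p$ be the arc $[4^{-p},2\cdot4^{-p})$ of $\mathbb R/\IZ$. Any two of these arcs are at positive distance. Put
\[
A_p=\bigcup_{i\geq1}\Big\{m\in W_i\cap2^p\IN:\ \frac m{P_i}\in\Gamma_p\ \text{ and }\ \frac m{Q_i}\in\Gamma_p\pmod 1\Big\}.
\]
We check the hypotheses of Corollary \ref{c-constr}. We have $\one_{A_p}\in X(v)$, and $\sigma(A_p)\to0$ by \eqref{eq-own}.

Fix $p$. Within $W_i$, the set $A_p$ is periodic with period $2^pP_iQ_i=o(N_i)$. By the Chinese remainder theorem it occupies, for large $i$, a proportion at least $\theta_p=2^{-p}(4^{-p}/2)^2$ of each period. Let $N_i\leq N<N_{i+1}$. If $N\leq4N_i$, then $[1,N]$ contains $W_{i-1}$, which has length at least $N/8$. If $N>4N_i$, then $[1,N]$ contains $[2N_i,N]\subset W_i$, which has length at least $N/2$. Hence $A_p$ has lower density at least $\theta_p/8$.

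It remains to verify condition (ii) of Proposition \ref{p-constr}. Let $p\neq q$, and let $\gamma\in(0,1)$ be the distance between $\Gamma_p$ and $\Gamma_q$. Let $m\in A_q\cap W_i$. Then
\begin{align}
|m-n|&\geq\gamma Q_i&&\text{for all }n\in A_p,\label{eq-sep1}\\
\dist(m-n,P_i\IZ)&\geq\gamma P_i&&\text{for all }n\in A_p\cap W_i.\label{eq-sep2}
\end{align}
For $n\in W_i$ both inequalities follow from the definition of the sets. For $n\in A_p\setminus W_i$ we have $|m-n|\geq N_i\geq Q_i$.

Put $D=\{m-n:n\in A_p,\ n<m\}$. By \eqref{eq-v} and \eqref{eq-sep1},
\[
\|\one_{A_p-m}\|_v\leq2^{1-\gamma Q_i}+\|a\one_D\|\leq2^{1-\gamma Q_i}+\sum_{t\in\IZ}2^{-|t|}\|c\one_{D+t}\|.
\]
Each norm in the last sum is at most $\|u\|$. So it suffices to show that $\|c\one_{D+t}\|\to0$ as $m\to\infty$, for each fixed $t$.

Let $i$ be so large that $\gamma P_i>|t|$ and $\gamma Q_i-|t|>\Lambda_{i-1}$, and let $n\in A_p$, $n<m$. By \eqref{eq-sep1} we have $m-n+t>\Lambda_{i-1}$. Thus no block of index less than $i$ contributes to $c_{m-n+t}$, and so $c_{m-n+t}\leq\beta_i$. If $n\in W_i$, then by \eqref{eq-sep2} the block of index $i$ does not contribute either, and so $c_{m-n+t}\leq\beta_{i+1}$. There are at most $N_{i+1}$ such $n$ in $W_i$, and at most $N_i$ outside $W_i$. By \eqref{eq-beta},
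\[
\|c\one_{D+t}\|\leq N_i\beta_i+N_{i+1}\beta_{i+1}\leq\frac2i,
\]
as required.

\medskip
\textit{$B^{-1}$ is not frequently hypercyclic.} Suppose that $x\in X(v)$ is a frequently hypercyclic vector for $B^{-1}$. Then $A=\{n\geq1:|x_{-n}|>1\}$ has positive lower density. Fix $\delta\in(0,1)$ such that $|A\cap[0,N)|\geq\delta N$ for all large $N$. Choose $K$ with $\tau_K<\delta/10$, and put
\[
G=\{m\geq0:\|B^{-m}x\|_v<2^{-K}\delta/8\}.
\]
We show that $G$ has lower density zero, which is a contradiction.

Let $\pi^{(i)}$ be associated with $b^{(i)}$ by Lemma \ref{l-pi}, and define
\[
f_i(m)=\sum_{j=1}^{L_i}\pi_j^{(i)}\one_A(m+jP_i),\quad m\geq0.
\]
We establish three claims, each valid for all sufficiently large $i$.

\smallskip
\textit{Claim 1. If $m\in G$, then $f_i(m)\leq\delta/4$.}

For large $i$ and all $k\geq1$,
\[
|\{1\leq j\leq k:h(jP_i)\geq K\}|\leq\frac{\delta k}{10}+P_i.
\]
This is trivial for $k\leq P_i$, and it follows from Lemma \ref{l-h} for $k>P_i$. By Lemma \ref{l-pi}(b), the indices $j$ with $h(jP_i)\geq K$ have total $\pi^{(i)}$-mass at most $\delta/10+P_i\beta_i$. By \eqref{eq-beta} this is at most $\delta/8$ for large $i$, independently of $m$.

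Let $E$ be the set of those $j\leq L_i$ for which $h(jP_i)<K$ and $m+jP_i\in A$. For $j\in E$ we have
\[
|(B^{-m}x)_{-jP_i}|=|x_{-m-jP_i}|>1\quad\text{and}\quad v_{-jP_i}\geq2^{-K}b_j^{(i)}.
\]
Lemma \ref{l-pi}(a) and the symmetry of $X$ give
\[
\sum_{j\in E}\pi_j^{(i)}\leq\|b^{(i)}\one_E\|\leq2^K\|B^{-m}x\|_v<\frac\delta8.
\]
Adding the two estimates proves the claim.

\smallskip
\textit{Claim 2. The set $\Omega_i=\{0\leq r<P_i:f_i(r)\geq\delta/2\}$ has at least $\delta P_i/4$ elements.}

Put $z_j=|A\cap[jP_i,(j+1)P_i)|/P_i$. For large $i$ we have $z_1+\dots+z_k\geq\delta k-1$ for all $k$. By Lemma \ref{l-pi}(b),
\[
\frac1{P_i}\sum_{r=0}^{P_i-1}f_i(r)=\sum_j\pi_j^{(i)}z_j\geq\delta-\beta_i\geq\frac{3\delta}4.
\]
Since $f_i\leq1$, the left-hand side is at most $|\Omega_i|/P_i+\delta/2$. The claim follows.

\smallskip
\textit{Claim 3. No element of $G\cap[0,R_i)$ is congruent modulo $P_i$ to an element of $\Omega_i$.}

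Let $m=r+sP_i$ with $r\in\Omega_i$ and $0\leq s\leq R_i$. The numbers
\[
z_j=\one_A(r+(j+s)P_i)-\one_A(r+jP_i)
\]
have partial sums at least $-s$. By Lemma \ref{l-pi}(b) and \eqref{eq-beta},
\[
f_i(m)\geq f_i(r)-s\beta_i\geq\frac\delta2-\frac1i>\frac\delta4
\]
for large $i$. Hence $m\notin G$ by Claim 1.

\smallskip
To finish, let $k$ be large and $M_k=P_kP_{k+1}\cdots P_{2k}$. Then $M_k\leq R_i$ for all $i\geq k$. By Claims 2 and 3, for each $i\in[k,2k]$ the set $G\cap[0,M_k)$ misses a proportion at least $\delta/4$ of the residue classes modulo $P_i$. The Chinese remainder theorem yields
\[
\frac{|G\cap[0,M_k)|}{M_k}\leq\Big(1-\frac\delta4\Big)^{k+1}\longrightarrow0.
\]
Thus $G$ has lower density zero. This proves Theorem \ref{t-counter}, and with it Theorem \ref{t-fhc}.
\end{proof}

\section{Classical sequence spaces}\label{s-ex}

Let $M$ be an Orlicz function with $M(t)>0$ for $t>0$ and $M(1)=1$. Let $h_M(\IZ)$ be the closure of the finitely supported sequences in the Orlicz space $\ell_M(\IZ)$. Then $\widehat{h_M}=\ell_M$ and $\varphi(n)=1/M^{-1}(1/n)\to\infty$. Also, $h_M=\ell_M$ if and only if $\limsup_{t\to0}M(2t)/M(t)<\infty$, which is the $\Delta_2$-condition at zero; see \cite[Proposition 4.a.4]{LiTz77}. Theorems \ref{t-fhc} and \ref{t-ufhc} therefore take the following form.

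\begin{corollary}
For invertible weighted shifts on $h_M(\IZ)$,
\begin{itemize}
\item[\rm (a)] frequent hypercyclicity always passes to the inverse if and only if $M$ satisfies the $\Delta_2$-condition at zero;
\item[\rm (b)] upper frequent hypercyclicity always passes to the inverse if and only if $\sum_{n\geq1}M\big(\lambda M^{-1}(1/n)\big)=\infty$ for every $\lambda>0$.
\end{itemize}
\end{corollary}

For instance, if $M(t)=e^{-1/t}$ for small $t$, then neither property passes to the inverse in general.

\begin{example}
Let $1<p<\infty$, and let $X$ be the separable part of $\ell^{p,\infty}(\IZ)$, with the norm $\sup_NN^{1/p-1}\sum_{n\leq N}x_n^*$. Then $\varphi(n)=n^{1/p}$, and $X$ is of weak type. So Question \ref{q-main} has a negative answer on $X$ for both notions, although $\ell^p\subset X\subset\ell^q$ for all $q>p$.
\end{example}

\begin{example}
Let $X$ be the closure of the finitely supported sequences under the Marcinkiewicz norm $\sup_NH_N^{-1}\sum_{n\leq N}x_n^*$. Then $(1/n)_{n\geq1}\in\widehat X\setminus X$, whereas $1/\varphi(n)=H_n/n$ does not define an element of $\widehat X$. On this space upper frequent hypercyclicity of a weighted shift always passes to the inverse, just as on $c_0(\IZ)$, but frequent hypercyclicity does not.
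\end{example}

\end{document}
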